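\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\RBM}{\mathrm{RBM}}
\newcommand{\NB}{\mathrm{NB}}
\DeclareMathOperator{\dist}{dist}

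\title{\bf Maximum information divergence from\\ toric models with hidden variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum information divergence from Boltzmann machines up to an additive constant. A machine with $n$ visible bits and $d\le 2^n/n$ parameters has maximum divergence $\log\frac{2^n}{d\log d}+O(1)$ if it is fully connected with at least $n$ hidden units, or restricted with exponentially many. No hierarchical model with hidden variables does better, while toric models without hidden variables cannot go below $\log\frac{2^n}{d+1}$. We also find the rate at which the divergence decays for larger $d$. In particular, the number of hidden units that a restricted Boltzmann machine needs in order to approximate every distribution within a fixed divergence is of order $2^n/n^2$. This is a factor $n$ below the parameter counting bound for universal approximation.
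\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\X$ be a set of $N\ge2$ states, and write $\Delta_{N-1}$ for the simplex of probability distributions on $\X$. By a model $\M\subseteq\Delta_{N-1}$ we mean the closure of a nonempty set of positive distributions. The information divergence and the divergence from $\M$ are
$$D(p\parallel q):=\sum_{x\in\X}p(x)\log\frac{p(x)}{q(x)}\qquad\text{and}\qquad D_\M(p):=\min_{q\in\M}D(p\parallel q),$$
where $\log$ is the natural logarithm. The number
$$D(\M):=\max_{p\in\Delta_{N-1}}D_\M(p)$$
is the largest error that maximum likelihood estimation in $\M$ can leave. The subject of this paper is $D(\M)$ when $\M$ arises from a toric model by summing out hidden variables. The main examples are Boltzmann machines, restricted Boltzmann machines and naive Bayes models.

\subsection{Related prior work}

Ay \cite{Ay02} asked for the maximizers of the divergence from an exponential family. Independence models were treated by Ay and Knauf \cite{AK06}, optimality conditions and hierarchical models by Mat\'u\v{s} \cite{Mat07,Mat09}, and algorithms by Rauh \cite{Rauh11}. Our starting point is the paper of Alexandr and Ho\c{s}ten \cite{AH}, who compute $D(\M)$ for linear and toric models from logarithmic Voronoi polytopes. Rauh \cite{Rauh13} proved that an exponential family of dimension $d<N-1$ satisfies
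\begin{equation}\label{eq:rauh}
D(\M)\ \ge\ \max\Big\{\log\frac{N}{d+1},\ \log 2\Big\}.
\end{equation}
Much of this theory rests on the fact that the distributions with a given maximum likelihood estimate form a polytope. This fails in general once variables are hidden.

For a restricted Boltzmann machine with $n$ visible and $m$ hidden units, Mont\'ufar, Rauh and Ay \cite{MRA11} proved the upper bound $\log\frac{2^n}{m+1}+O(1)$, which also holds for the naive Bayes model with $m+1$ hidden states. A machine with $D(\M)=0$ is called a universal approximator. Counting parameters shows that this requires $m\ge 2^n/(n+1)-1$. Improving on \cite{You96,LB08,MA11}, Mont\'ufar and Rauh \cite{MR17} showed that $O(2^n\log n/n)$ hidden units suffice. Applied to a subset of the visible units, their theorem lowers the bound above to $\log\frac{2^n\log\log m}{m\log m}+O(1)$. See \cite{Mon18} for a survey.

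Much less is known in the other direction. Mont\'ufar, Rauh and Ay \cite[Section 4]{MRA13} expected that, for a given number of parameters, models with many hidden units approximate better than models with few or none. They left this open, because lower bounds on $D(\M)$ were available only for exponential families. We confirm their expectation and determine the size of the advantage.

\subsection{Preliminaries and summary of results}

\begin{definition}\label{def:hidden}
Let $\pi:\Y\to\X$ be a surjection of finite sets. For $y\in\Y$ let $\omega_y>0$ be a weight, and let $a_y\in\{0,1\}^d$ be a column of a matrix $A$. For $s\in\RR^d_{>0}$ put
$$r_s(y)=\frac{\omega_ys^{a_y}}{Z(s)},\qquad Z(s)=\sum_{y\in\Y}\omega_ys^{a_y},\qquad q_s(x)=\sum_{y\in\pi^{-1}(x)}r_s(y).$$
The closure of $\{q_s\}$ in $\Delta_{N-1}$ is a \emph{hidden toric model with $d$ parameters}.
\end{definition}

The sufficient statistics of a hierarchical log-linear model are indicator functions. So every marginal of a $d$-dimensional hierarchical model is of this form, whatever the state spaces and the order of the interactions. Some restriction on the entries of $A$ is needed, since a projection of a two-dimensional exponential family can contain any given finite set of distributions \cite{MRA13}.

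Now let $\X=\{0,1\}^n$, so that $N=2^n$, and consider the distributions
\begin{equation}\label{eq:bm}
q(x)\ \propto\sum_{h\in\{0,1\}^m}\exp E(x,h).
\end{equation}
The \emph{Boltzmann machine} $\BM_{n,m}$ is the closure of the set of these distributions as $E$ ranges over the polynomials of degree at most two. It has $d=\binom{n+m+1}{2}$ parameters. The \emph{restricted Boltzmann machine} $\RBM_{n,m}$ allows only $E=\ell_0(x)+\sum_{j=1}^mh_j\ell_j(x)$ with affine functions $\ell_j$. It has $d=nm+n+m$ parameters. The \emph{naive Bayes model} $\NB_{n,k}$ consists of the mixtures of $k$ product distributions. It has $d=k(n+1)-1$ parameters.

Our results are expressed through the function
$$\Lambda(\tau):=-\log(1-e^{-\tau}).$$
It is a decreasing bijection of $(0,\infty)$ that is its own inverse, and it satisfies
\begin{equation}\label{eq:Lambda}
\max\Big\{\log\frac1\tau,\ e^{-\tau}\Big\}\ \le\ \Lambda(\tau)\ \le\ \min\Big\{\log\Big(1+\frac1\tau\Big),\ \frac1{e^\tau-1}\Big\}.
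\end{equation}
The main result is that, for constants $0<c<C$,
\begin{equation}\label{eq:main}
\Lambda\Big(C\,\frac{d\log d}{2^n}\Big)\ \le\ D(\M)\ \le\ \Lambda\Big(c\,\frac{d\log d}{2^n}\Big)
\end{equation}
holds for $\M=\BM_{n,m}$ with $n\le m\le 2^{n/2}$, and for $\M=\RBM_{n,m}$ with $2^{\eps n}\le m\le(1-\eps)2^n/n$. Here $n$ is large and $\eps>0$ is fixed. Thus $D(\M)=\log\frac{2^n}{d\log d}+O(1)$ as long as $d\log d\le2^n$, and from there on $D(\M)$ decays exponentially in $d\log d/2^n$. Comparing with \eqref{eq:rauh}, hidden variables multiply the effective number of parameters by $\log d$. For instance, a toric model needs all $N-1$ parameters to get below $\log2$, whereas these machines reach any fixed positive error with $O(N/\log N)$ parameters.

Section \ref{sec:lower} proves the lower bound in \eqref{eq:main} for all hidden toric models (Theorem \ref{thm:lower}). Theorem \ref{thm:random} exhibits distributions far from the model, namely random samples of size about $d\log d$. Section \ref{sec:cost} collects the tools for the upper bounds. We prove \eqref{eq:main} for Boltzmann machines in Section \ref{sec:bm} (Theorem \ref{thm:bm}) and for restricted Boltzmann machines in Section \ref{sec:rbm} (Theorem \ref{thm:rbm}). Corollary \ref{cor:units} gives the number of hidden units needed for a prescribed error, and Theorem \ref{thm:optimal} shows that the lower bound is attained for every $d$ with one hidden layer. Section \ref{sec:few} treats naive Bayes models and restricted machines with $2^{o(n)}$ hidden units. There our bounds do not meet: they differ by at most $\frac12\log n+O(1)$, and by at most $\log\log n+O(1)$ for naive Bayes models and for machines of polynomial size.

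Implied constants are absolute unless a subscript says otherwise. We write $\dist$ for Hamming distance. For fixed $y$, the function $\dist(x,y)$ is affine in $x\in\{0,1\}^n$.

\section{Lower bounds for hidden toric models}\label{sec:lower}

Throughout this section $\M\subseteq\Delta_{N-1}$ is a hidden toric model with $d\ge3$ parameters. For a sample $\xx=(x_1,\ldots,x_M)\in\X^M$, let $\hat p_\xx$ be its empirical distribution. Write $q(\xx)=\prod_tq(x_t)$, and let $\mathcal L(\xx)=\max_{q\in\M}q(\xx)$ be the maximum likelihood. Then
\begin{equation}\label{eq:likelihood}
M\cdot D_\M(\hat p_\xx)=\log\frac{\hat p_\xx(\xx)}{\mathcal L(\xx)}.
\end{equation}
The sum of $\mathcal L$ over all samples is Shtarkov's sum from universal coding \cite{Sht87}. We bound it by the number $\nu(M)$ of distinct sums of $M$ columns of $A$, with repetitions allowed. This is the Hilbert function of the underlying projective toric variety.

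\begin{lemma}\label{lem:shtarkov}
For every $M\ge1$ we have $\sum_{\xx\in\X^M}\mathcal L(\xx)\le\nu(M)\le(M+1)^d$.
\end{lemma}

\begin{proof}
Since $q_s(\xx)$ is the sum of $r_s(\yy)$ over the $\yy\in\Y^M$ lying above $\xx$, we have
$$\sum_{\xx\in\X^M}\mathcal L(\xx)\le\sum_{\yy\in\Y^M}\sup_sr_s(\yy).$$
Now $r_s(\yy)=\big(\prod_t\omega_{y_t}\big)s^{v(\yy)}Z(s)^{-M}$ with $v(\yy)=\sum_ta_{y_t}$. Samples with the same vector $v$ therefore give proportional functions of $s$, and
$$\sum_{\yy:\,v(\yy)=v}\sup_sr_s(\yy)=\sup_s\sum_{\yy:\,v(\yy)=v}r_s(\yy)\le1 .$$
There are $\nu(M)$ vectors $v$, and they lie in $\{0,\ldots,M\}^d$.
\end{proof}

\begin{theorem}\label{thm:random}
For every $M\ge1$,
\begin{equation}\label{eq:hilbert}
D(\M)\ \ge\ \log\frac NM-\frac{\log\nu(M)}M .
\end{equation}
If $M=\lceil d\log d\rceil$ and $\xx$ is uniformly distributed on $\X^M$, then with probability at least $1-e^{-M}$,
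$$D_\M(\hat p_\xx)\ \ge\ \log\frac N{d\log d}-4 .$$
\end{theorem}

\begin{proof}
As $\hat p_\xx(\xx)\ge M^{-M}$, equation \eqref{eq:likelihood} gives
$$D_\M(\hat p_\xx)\ge\log\frac NM-\frac1M\log\big(N^M\mathcal L(\xx)\big).$$
By Lemma \ref{lem:shtarkov}, the mean of $N^M\mathcal L(\xx)$ over a uniform sample is at most $\nu(M)$. This proves \eqref{eq:hilbert}. By Markov's inequality, $N^M\mathcal L(\xx)\le e^M\nu(M)$ with probability at least $1-e^{-M}$. For $M=\lceil d\log d\rceil$ we have $M+1\le d^2$, so $\log\nu(M)\le2M$. Hence $D_\M(\hat p_\xx)\ge\log(N/M)-3$ with that probability, and $M\le2d\log d$.
\end{proof}

Theorem \ref{thm:random} says nothing once $d\log d$ exceeds $N$. For that range we use longer samples, and also a theorem of Warren \cite[Theorem 3]{War68}: if $L\ge d$, then $L$ real polynomials of degree at most $g$ in $d$ variables realize at most $(4egL/d)^d$ sign vectors without zero entries.

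\begin{lemma}\label{lem:warren}
Let $d\le N$, and let $T\subset\RR$ be finite and nonempty. As $q$ ranges over $\M$, the numbers $q(x)-\gamma$, for $x\in\X$ and $\gamma\in T$, realize at most $(4eN|T|)^d$ sign vectors without zero entries.
\end{lemma}

\begin{proof}
Such a sign vector is constant near $q$, so it is realized by some $q_s$. The functions $Z(s)(q_s(x)-\gamma)$ are $N|T|$ polynomials in $s$ of degree at most $d$, and Warren's theorem applies.
\end{proof}

\begin{prop}\label{prop:small}
\begin{itemize}
\item[(a)] If $d\le N/4-1$, then $D(\M)\ge\exp\big(-9-\frac{4d\log N}N\big)$.
\item[(b)] If $d<N-1$, then $D(\M)\ge\frac18(4eN^2)^{-2(N-1)/(N-1-d)}$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $K=\big\lceil\exp\big(8+\frac{4d\log N}N\big)\big\rceil$ and $M=N(K-1)$. By \eqref{eq:likelihood} and Lemma \ref{lem:shtarkov},
$$e^{M\cdot D(\M)}(NK)^d\ \ge\ \sum_{\xx\in\X^M}\hat p_\xx(\xx)=\sum_k\frac{M!}{M^M}\prod_{x\in\X}\frac{k_x^{k_x}}{k_x!},$$
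where $k$ runs over the nonnegative integer vectors indexed by $\X$ with sum $M$. There are $\binom{M+N-1}{N-1}\ge K^{N-1}$ such vectors. Since $(j/e)^j\le j!\le e\sqrt{j+1}\,(j/e)^j$, each term is at least $e^{-N}\prod_x(k_x+1)^{-1/2}$. The numbers $k_x+1$ have mean $K$, so this is at least $e^{-N}K^{-N/2}$. Taking logarithms,
$$M\cdot D(\M)\ge\Big(\frac N2-1-d\Big)\log K-N-d\log N\ge\frac N4\log K-N-d\log N\ge N .$$
Hence $D(\M)\ge1/K$, which gives (a).

(b) Let $K=\big\lceil(4eN^2)^{(N-1)/(N-1-d)}\big\rceil$, and suppose that $D(\M)<1/(2K^2)$. By Pinsker's inequality, every $p$ has some $q\in\M$ with $|p(x)-q(x)|<1/(2K)$ for all $x$. Put $T=\{(i-\frac12)/K:1\le i\le K\}$. If all coordinates of $p$ are multiples of $1/K$, then the sign vector of $q$ in Lemma \ref{lem:warren} has no zero entry, and it determines $p$. There are $\binom{K+N-1}{N-1}>(K/N)^{N-1}$ such $p$. So $(K/N)^{N-1}<(4eNK)^d$, and therefore $K^{N-1-d}<(4eN^2)^{N-1}$. This contradicts the choice of $K$. Hence $D(\M)\ge1/(2K^2)$, which gives (b).
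\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is a constant $C$ such that, for all large $N$, every hidden toric model $\M\subseteq\Delta_{N-1}$ with $3\le d\le(1-\eps)N$ parameters satisfies
$$D(\M)\ \ge\ \Lambda\Big(C\,\frac{d\log d}N\Big).$$
\end{theorem}

\begin{proof}
Put $\tau=d\log d/N$. If $\tau\le e^{-5}$ and $C\ge e^5$, then \eqref{eq:Lambda} and Theorem \ref{thm:random} give
$$\Lambda(C\tau)\le\log\frac{2e^{-5}}\tau\le\log\frac1\tau-4\le D(\M).$$
Now let $\tau>e^{-5}$. For large $N$ this forces $\log N\le2\log d$. If $d\le N/4-1$, then Proposition \ref{prop:small}(a) gives $D(\M)\ge e^{-9-8\tau}$. Otherwise $\tau\ge\frac1{10}\log N$, and Proposition \ref{prop:small}(b) gives $D(\M)\ge\frac18(4eN^2)^{-4/\eps}$. In both cases $D(\M)\ge e^{-C'\tau}$ for some $C'>0$ depending only on $\eps$. With $C=C'+e^5$ we get $\Lambda(C\tau)\le1/(e^{C\tau}-1)\le e^{-C'\tau}$.
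\end{proof}

\section{Energy functions and rounding}\label{sec:cost}

Both upper bounds follow one plan. We cut the state space into cells of $O(\log d)$ states and round the conditional distribution on each cell, so that few different patterns remain. Two hidden units then write one pattern into many cells at once. In doing so they add a large unwanted term to the energy. This term is constant on every cell, and therefore it is cheap to remove.

Tabulating short patterns and sharing them is a classical idea in circuit synthesis. For threshold circuits it was developed by Nechiporuk \cite{Nec64} and Lupanov \cite{Lup73}, and Maass \cite{Maa94} used it to build networks with $d$ weights and VC dimension of order $d\log d$. The unwanted term is a difficulty that does not arise for circuits.

\subsection{The cost of a function}

Let $\sigma(t)=\log(1+e^t)$. For a set $X$ of $0/1$ vectors, let $\F_m\subseteq\RR^X$ consist of the functions $\ell_0+\sum_{j=1}^m\sigma(\ell_j)$ with all $\ell_j$ affine. Note that $\F_m\subseteq\F_{m+1}$ and $\F_m+\F_{m'}=\F_{m+m'}$. If $X=\{0,1\}^n$ and $f\in\overline{\F_m}$, then summing over $h$ in \eqref{eq:bm} shows that the distribution proportional to $e^f$ lies in $\RBM_{n,m}$.

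\begin{definition}
Let $V\subseteq\RR^X$ be a linear subspace. The \emph{cost of $f\in\RR^X$ modulo $V$} is the least $m$ with $f\in\overline{\F_m+V}$. We denote it by $\kappa(f\mid V)$. We put $\kappa(f)=\kappa(f\mid\{0\})$ and $\kappa(V)=\sup_{g\in V}\kappa(g)$.
\end{definition}

The cost modulo $V$ does not change when an element of $V$ is added to $f$, and it does not increase when $V$ is enlarged. The definition also gives
\begin{equation}\label{eq:rules}
\kappa(f+g\mid V)\le\kappa(f\mid V)+\kappa(g\mid V)\qquad\text{and}\qquad\kappa(f)\le\kappa(f\mid V)+\kappa(V).
\end{equation}
The point of the second rule is that $\kappa(V)$ is paid once, however many error terms in $V$ have accumulated.

The next lemma uses that $\sigma$ is almost zero at one end of the real line and almost linear at the other, as in \cite{MR17}. Isolating the points on a hyperplane with two parallel units goes back to Baum \cite{Bau88}.

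\begin{lemma}\label{lem:gate}
Let $\xi$ be an affine function and $Y=\{x\in X:\xi(x)=0\}$. Suppose that $V$ contains all functions of the form $g\circ\xi$.
\begin{itemize}
\item[(a)] If $\ell$ is affine, then $\kappa(\one_Y\,\ell\mid V)\le2$.
\item[(b)] For any $f\in\RR^X$ we have $\kappa(\one_Yf\mid V)\le\kappa(f|_Y)+2$, where the last cost is computed in $\RR^Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $t_+=\max\{t,0\}$. If $\gamma$ is not a value of $\xi$ on $X$, then as $L\to\infty$,
$$\sigma\big(\ell+L(\xi-\gamma)\big)-L(\xi-\gamma)_+\ \longrightarrow\ \one_{\{\xi>\gamma\}}\,\ell .$$
The subtracted term lies in $V$. Taking $\gamma$ slightly below and slightly above $0$, we see that $\one_{\{\xi\ge0\}}\ell$ and $\one_{\{\xi>0\}}\ell$ each have cost at most $1$ modulo $V$, for every affine $\ell$. Part (a) follows from $\one_Y\ell=\one_{\{\xi\ge0\}}\ell+\one_{\{\xi>0\}}(-\ell)$.

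For (b), put $m=\kappa(f|_Y)$. The set $\overline{\F_{m+2}+V}$ is closed, so we may assume that $f=\ell_0+\sum_{j=1}^m\sigma(\ell_j)$ on $Y$. As $L\to\infty$,
$$\sum_{j=1}^m\big(\sigma(\ell_j+L\xi)-L\xi_+\big)\ \longrightarrow\ \one_Y\sum_{j=1}^m\sigma(\ell_j)+\one_{\{\xi>0\}}\sum_{j=1}^m\ell_j .$$
Adding $\one_{\{\xi\ge0\}}\ell_0$ and $\one_{\{\xi>0\}}(-\ell_0-\cdots-\ell_m)$ to the limit gives $\one_Yf$.
\end{proof}

\subsection{Rounding}

For an integer $Q\ge1$, call a model $\M$ \emph{$Q$-dense} if for every distribution $p$ there is $q\in\M$ with $p\le(1+1/Q)\,q$ in every coordinate. Since $\M$ is compact, it is enough to check this for positive $p$. From now on we write
$$\lambda=\lambda(Q):=\log_2\big(e(Q+1)\big),\qquad\text{so that}\qquad 2<\lambda\le4\log(Q+1).$$

\begin{lemma}\label{lem:round}
On a set of $t$ elements there is a list of at most $2^{\lambda t}$ positive distributions such that every distribution $p$ satisfies $p\le(1+1/Q)\,q$ for some $q$ in the list.
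\end{lemma}

\begin{proof}
List the normalizations of all positive integer vectors of length $t$ with sum at most $(Q+1)t$. There are $\binom{(Q+1)t}t\le2^{\lambda t}$ such vectors. Given $p$, the vector with entries $\lfloor Qt\,p(x)\rfloor+1$ is one of them. Its normalization $q$ satisfies $q(x)\ge Qt\,p(x)/((Q+1)t)$.
\end{proof}

Suppose that $p$ is positive and the state space is partitioned into cells. To \emph{round} $p$ is to keep the mass of each cell and to replace the conditional distribution on it by a member of the list, as in Lemma \ref{lem:round}. The result $q$ is positive and satisfies $p\le(1+1/Q)\,q$.

A model that is too small to be dense on $n$ bits may still be dense on the first $k$. For a model $\M$ on $\{0,1\}^k$ with $0\le k\le n$, let $\M^{(n)}$ be the model on $\{0,1\}^n$ obtained by appending $n-k$ independent uniform bits. For $k=0$ it consists of the uniform distribution. Note that $\BM_{k,m}^{(n)}\subseteq\BM_{n,m}$ and $\RBM_{k,m}^{(n)}\subseteq\RBM_{n,m}$.

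\begin{lemma}\label{lem:reduce}
Let $n\ge1$ and $\mu>0$. For $0\le k\le n$, let $\M_k$ be a model on $\{0,1\}^k$ which is $Q$-dense whenever $2^k\log(Q+1)\le\mu$. Then for some $k\le n$ with $2^k\le\max\{1,\mu\}$,
$$D(\M_k^{(n)})\le\Lambda\big(\mu/2^{n+2}\big).$$
\end{lemma}

\begin{proof}
The probability $p(x)$ is at most the marginal probability of $(x_1,\ldots,x_k)$. So if $\M_k$ is $Q$-dense, then every $p$ satisfies $p\le2^{n-k}(1+1/Q)\,q$ for some $q\in\M_k^{(n)}$, and
$$D(\M_k^{(n)})\le(n-k)\log2+\log(1+1/Q).$$
Put $\rho=\mu/2^n$. If $\rho\ge1$, take $k=n$ and $Q+1=\lfloor e^\rho\rfloor\ge e^{\rho/2}$. The bound is then $\log(1+1/Q)=\Lambda(\log(Q+1))\le\Lambda(\rho/2)$. If $\rho<1$, take $Q=1$ and the largest $k$ with $2^k\le\max\{1,\mu\}$. Then $\M_k$ is $1$-dense, trivially so if $k=0$. As $2^{k+1}>\mu$, the bound is at most $\log(4/\rho)\le\Lambda(\rho/4)$.
\end{proof}

\section{Maximum divergence from Boltzmann machines}\label{sec:bm}

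In a fully connected machine, hidden units can be forced to record the values of groups of visible bits. Write $x=(u,v)\in\{0,1\}^a\times\{0,1\}^b$, and take hidden units $h^1_{u'}$ and $h^2_{v'}$ indexed by $\{0,1\}^a$ and $\{0,1\}^b$. The quadratic polynomial
$$P_0=\Big(1-\sum_{u'}h^1_{u'}\Big)^2+\sum_{u'}h^1_{u'}\dist(u,u')+\Big(1-\sum_{v'}h^2_{v'}\Big)^2+\sum_{v'}h^2_{v'}\dist(v,v')$$
is nonnegative on $0/1$ vectors. It vanishes exactly when $h^1$ and $h^2$ are the indicator vectors of $u$ and $v$. For any function $f$, the energy $\sum f(u',v')h^1_{u'}h^2_{v'}-LP_0$ therefore gives the distribution proportional to $e^f$ in the limit $L\to\infty$. Choosing $|a-b|\le1$, we find
\begin{equation}\label{eq:bmfull}
\BM_{n,m}=\Delta_{2^n-1}\qquad\text{if } m\ge3\cdot2^{n/2}.
\end{equation}
This is essentially the bound of Anthony, Boros, Crama and Gruber \cite{ABCG} for quadratizations of pseudo-Boolean functions. The next proposition adds a third group of visible bits for a constant factor in the number of hidden units.

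\begin{prop}\label{prop:bm}
Let $n=a+b+r$ with $a\le b$, $b\ge12$ and $r\le b/2$. Write $x=(u,v,z)\in\{0,1\}^a\times\{0,1\}^b\times\{0,1\}^r$, and put $J=2^{\lfloor b/2\rfloor}$. Suppose that
$$f(u,v,z)=g(u,v)+\varphi_{\chi(u,v)}(z),$$
where $\chi$ takes values in $\ZZ/J\ZZ$, and $g$ and the $\varphi_j$ are real functions. Then the distribution proportional to $e^f$ lies in $\BM_{n,7\cdot2^b}$.
\end{prop}

\begin{proof}
We first balance the values of $\chi$ in each row $u$. Choose $\eta(v)\in\ZZ/J\ZZ$ independently and uniformly for each $v$, and put $\chi'(u,v)=\chi(u,v)-\eta(v)$. For fixed $u$ and $j$, the number of $v$ with $\chi'(u,v)=j$ is binomial with mean $2^b/J\ge2^{b/2}$. By Chernoff's bound, it exceeds twice its mean with probability at most $\exp(-2^{b/2}/3)$. There are at most $2^{3b/2}$ pairs $(u,j)$, and $2^{3b/2}\exp(-2^{b/2}/3)<1$ for $b\ge12$. So we can fix $\eta$ such that $\chi'$ takes each value at most $2^{b+1}/J$ times in each row. The set of pairs $(u,v)$ then splits into at most $2^{b+1}$ sets $G$, each with at most one pair in every row, such that $\chi'$ has a constant value $j(G)$ on $G$.

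Next we add to $h^1$ and $h^2$ the hidden units $h^3_{j,z'}$, for $j\in\ZZ/J\ZZ$ and $z'\in\{0,1\}^r$, and put
$$P=P_0+\Big(1-\sum_{j,z'}h^3_{j,z'}\Big)^2+\sum_{j,z'}h^3_{j,z'}\Big(\dist(z,z')+\sum_{v':\,\eta(v')\ne j}h^2_{v'}\Big).$$
This uses $2^a+2^b+J2^r\le3\cdot2^b$ hidden units in all. The polynomial $P$ is quadratic and nonnegative on $0/1$ vectors. It vanishes exactly when $h^1,h^2,h^3$ are the indicator vectors of $u$, $v$ and $(\eta(v),z)$. Its zero set $X$ is thus in bijection with $\{0,1\}^n$. On $X$, every function of $u$, of $v$, or of $(\eta(v),z)$ is affine. The space $V$ of functions of $(u,v)$ consists of restrictions of quadratic polynomials. Regarding $f$ as a function on $X$, we have
$$f=g+\sum_G\one_G\,\ell_G,\qquad\text{where }\ \ell_G=\varphi_{j(G)+\eta(v)}(z)\ \text{ is affine on }X.$$

Number the vectors $v$ by distinct positive integers $\iota(v)$. Given $G$, put $\alpha(u)=\iota(v)$ if $(u,v)\in G$, and $\alpha(u)=0$ if $G$ misses row $u$. Then $\xi=\alpha(u)-\iota(v)$ is affine on $X$ and vanishes exactly when $(u,v)\in G$. All functions of $\xi$ lie in $V$. By Lemma \ref{lem:gate}(a) and \eqref{eq:rules}, $\kappa(f\mid V)\le4\cdot2^b$.

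So $f$ is a limit of functions $E_0+\sum_{i=1}^{4\cdot2^b}\sigma(\ell_i)$ on $X$, with $E_0$ quadratic and the $\ell_i$ affine in $(x,h^1,h^2,h^3)$. For such a function take $4\cdot2^b$ more hidden units $h^4_i$ and the quadratic energy $E_0+\sum_ih^4_i\ell_i-LP$. As $L\to\infty$, the distribution \eqref{eq:bm} tends to the one proportional to $\exp\big(E_0+\sum_i\sigma(\ell_i)\big)$ on $X$. The claim follows because $\BM_{n,7\cdot2^b}$ is closed.
\end{proof}

\begin{cor}\label{cor:bmdense}
Let $n\ge1$ and $m\ge2$. If $2^n\log(Q+1)\le10^{-5}\,m^2\log m$, then $\BM_{n,m}$ is $Q$-dense.
\end{cor}

\begin{proof}
By \eqref{eq:bmfull} we may assume that $m<3\cdot2^{n/2}$, so that $\log m\le2n$. The hypothesis gives
$$\lambda2^n/n\le8\cdot10^{-5}\,m^2 .$$
In particular $\lambda\le n/16$, and hence $n>32$. Let $2^r$ be the largest power of two not exceeding $n/(16\lambda)$. Put $a=\lfloor(n-r)/2\rfloor$ and $b=\lceil(n-r)/2\rceil$. Then $r\le n/32$ and $b\ge3n/8\ge12$, so $r\le b/2$.

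Let $q$ be the rounding of a positive distribution $p$ on the cells $\{(u,v)\}\times\{0,1\}^r$. The list has at most $2^{\lambda2^r}\le2^{n/16}\le2^{\lfloor b/2\rfloor}$ members, so Proposition \ref{prop:bm} applies to $f=\log q$. Since $2^r>n/(32\lambda)$, the number of hidden units it uses is
$$7\cdot2^b\le7\sqrt{2^{n+1-r}}\le56\sqrt{\lambda2^n/n}\le m .$$
Thus $q\in\BM_{n,m}$.
\end{proof}

\begin{theorem}\label{thm:bm}
There are absolute constants $c,C>0$ such that, for all large $n$ and all $n\le m\le2^{n/2}$,
$$\Lambda\Big(C\,\frac{m^2\log m}{2^n}\Big)\ \le\ D(\BM_{n,m})\ \le\ \Lambda\Big(c\,\frac{m^2\log m}{2^n}\Big).$$
In particular, $D(\BM_{n,m})=\log\frac{2^n}{m^2\log m}+O(1)$ if $m\ge n$ and $m^2\log m\le2^n$.
\end{theorem}

\begin{proof}
The number of parameters $d=\binom{n+m+1}2$ is at most $3m^2$, and it is at most $\frac342^n$ for large $n$. So the lower bound follows from Theorem \ref{thm:lower}. The upper bound follows from Corollary \ref{cor:bmdense} and Lemma \ref{lem:reduce}, with $\M_k=\BM_{k,m}$ and $\mu=10^{-5}m^2\log m$. The last statement follows from \eqref{eq:Lambda}.
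\end{proof}

\begin{example}
Fix $\delta>0$. If $m\sim\gamma\sqrt{2^n/n}$, then $m^2\log m/2^n$ tends to $\frac12\gamma^2\log2$. Hence the least $m$ with $D(\BM_{n,m})\le\delta$ is $\Theta_\delta(\sqrt{2^n/n})$. By contrast, counting parameters shows that $D(\BM_{n,m})=0$ requires $m=\Omega(2^{n/2})$.
\end{example}

\section{Maximum divergence from restricted Boltzmann machines}\label{sec:rbm}

In a restricted machine a hidden unit sees only affine functions of the visible bits, so the indicator vectors of Section \ref{sec:bm} are not available. We replace them by subsets of the cube on which affine functions can be prescribed freely.

\subsection{Exact simplices}

\begin{definition}
A nonempty set $G\subseteq\{0,1\}^a$ is an \emph{exact simplex} if it is affinely independent and $G=\{w\in\{0,1\}^a:\xi(w)=0\}$ for some affine function $\xi$.
\end{definition}

\begin{example}
A singleton $\{y\}$ is an exact simplex, cut out by $\dist(\cdot,y)$. So is $\{100,010,001\}$. The set $\{000,100,010\}$ is affinely independent but not exact, because its affine hull contains $110$.
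\end{example}

Covers of subsets of the cube by hyperplane sections are studied in \cite{AGGJK}. We need a partition whose size is proportional to the size of the subset, even when the subset is sparse.

\begin{lemma}\label{lem:simplices}
Let $1\le t\le a/4$. Every set $S\subseteq\{0,1\}^a$ can be partitioned into at most $|S|/t+2^{0.82a}$ exact simplices, each with at most $t$ elements.
\end{lemma}

\begin{proof}
It suffices to find an exact simplex of size $t$ inside any $S$ with $|S|>2^{0.82a}$. We can then remove such simplices one at a time and split what is left into singletons.

The binary entropy of $1/4$ is less than $0.82$ bits, so $|S|>\sum_{i<t}\binom ai$. By the Sauer--Shelah lemma \cite{Sau72,She72}, this inequality implies that $S$ projects onto $\{0,1\}^U$ for some set $U$ of $t$ coordinates. For $i\in U$, choose $w^{(i)}\in S$ whose projection is the $i$th unit vector. These points are affinely independent. If an affine combination $\sum_{i\in U}\theta_iw^{(i)}$ lies in $\{0,1\}^a$, then its $i$th coordinate $\theta_i$ is $0$ or $1$. As $\sum_i\theta_i=1$, the combination is one of the $w^{(i)}$. So the affine hull of the $w^{(i)}$ contains no other vertex of the cube. A generic affine function that vanishes on this hull is nonzero at all other vertices.
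\end{proof}

To remove the unwanted terms we need a bound on $\kappa_n$, the largest cost of a function on $\{0,1\}^n$. The following one is the star covering argument of Mont\'ufar and Rauh \cite{MR17}, run with the asymmetric covering codes of Cooper, Ellis and Kahng \cite{CEK02}. The latter proved that there is a family of $O(2^n/n)$ subsets of $[n]$ such that every subset of $[n]$ arises from a member of the family by adding at most one element.

\begin{lemma}\label{lem:kappa}
There is a constant $C_0$ with $\kappa_n\le C_02^n/n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Take the family from \cite{CEK02}, and for each nonempty member add one of its subsets with one element fewer. We obtain a family $\mathcal C$ of size $O(2^n/n)$ such that every nonempty subset of $[n]$ has the form $R\cup\{i\}$ with $R\in\mathcal C$ and $i\notin R$.

Let $V_j$ be the space of polynomials of degree at most $j$ on $\{0,1\}^n$, and write $x^R=\prod_{i\in R}x_i$. Modulo $V_j$, every element of $V_{j+1}$ is a sum of terms $x^R\ell_R$ with $\ell_R$ affine, one for each $R\in\mathcal C$ of size $j$. Each term has cost at most $1$ modulo $V_j$, because
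$$\sigma\Big(\ell_R+L\Big(\sum_{i\in R}x_i-j+\frac12\Big)\Big)-\frac L2x^R\ \longrightarrow\ x^R\ell_R\qquad\text{as }L\to\infty .$$
By \eqref{eq:rules}, $\kappa(V_{j+1})\le\kappa(V_j)+|\{R\in\mathcal C:|R|=j\}|$. Since $\kappa(V_1)=0$, we get $\kappa_n\le|\mathcal C|$.
\end{proof}

We can now prove the analogue of Proposition \ref{prop:bm}. Exact simplices enter twice, once for each group of bits, and each use saves a factor of order $n$.

\begin{prop}\label{prop:rbm}
Let $a\ge4$ and $b\ge1$, and write $x=(w,z)\in\{0,1\}^a\times\{0,1\}^b$. Let $\B$ be a partition of $\{0,1\}^b$ into exact simplices. Suppose that, for each $B\in\B$, the functions $f(w,\cdot)|_B$ with $w\in\{0,1\}^a$ fall into at most $2^{a/8}$ classes modulo additive constants. Then
$$\kappa(f)\le O\big(|\B|\,2^a/a\big)+\kappa_b .$$
\end{prop}

\begin{proof}
Fix $B\in\B$, and work first on $Y_B=\{0,1\}^a\times B$. There we can write
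$$f(w,z)=g(w)+\varphi_{\chi(w)}(z),$$
where $\chi$ takes at most $2^{a/8}$ values. As $B$ is affinely independent, we may take each $\varphi_j$ to be an affine function of $z$. Apply Lemma \ref{lem:simplices} with $t=\lfloor a/4\rfloor$ to each level set of $\chi$. This partitions $\{0,1\}^a$ into at most
$$\frac{2^a}{\lfloor a/4\rfloor}+2^{a/8}\cdot2^{0.82a}=O(2^a/a)$$
exact simplices $G$, on each of which $\chi$ has a constant value $j(G)$. Thus
$$f|_{Y_B}=g(w)+\sum_G\one_G(w)\,\varphi_{j(G)}(z).$$
Let $V\subseteq\RR^{Y_B}$ be the space of functions of $w$. Each $G$ is cut out by an affine function of $w$. So by Lemma \ref{lem:gate}(a), each term of the sum has cost at most $2$ modulo $V$. Since $g\in V$ and $\kappa(V)\le\kappa_a$, the rules \eqref{eq:rules} and Lemma \ref{lem:kappa} give $\kappa(f|_{Y_B})=O(2^a/a)$.

Now work on the whole cube, and let $W$ be the space of functions of $z$. Each $Y_B$ is cut out by an affine function of $z$. By Lemma \ref{lem:gate}(b), $\kappa(\one_{Y_B}f\mid W)=O(2^a/a)$. We have $f=\sum_B\one_{Y_B}f$ and $\kappa(W)\le\kappa_b$, so \eqref{eq:rules} finishes the proof.
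\end{proof}

\begin{cor}\label{cor:rbmdense}
There is a constant $\beta\in(0,1)$ with the following property. Let $n\ge1$ and $m\ge2$. If $2^n\log(Q+1)\le\beta\,m\log^2m$, then $\RBM_{n,m}$ is $Q$-dense.
\end{cor}

\begin{proof}
By Lemma \ref{lem:kappa} we may assume that $m<C_02^n/n$, so that $\log m=O(n)$. The hypothesis gives
\begin{equation}\label{eq:budget}
\lambda2^n/n^2=O(\beta m).
\end{equation}
In particular $\lambda=O(\beta n)$. So for small $\beta$ we have $\lambda\le n/16$ and $n>32$. Put $a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$ and $t=\lfloor n/(16\lambda)\rfloor$. Then $1\le t\le b/4$ and $t\ge n/(32\lambda)$. By Lemma \ref{lem:simplices}, the cube $\{0,1\}^b$ has a partition $\B$ into $O(\lambda2^b/n)$ exact simplices of size at most $t$.

Let $q$ be the rounding of a positive distribution $p$ on the cells $\{w\}\times B$, with one list for each $B\in\B$. A list has at most $2^{\lambda t}\le2^{a/8}$ members, so Proposition \ref{prop:rbm} applies to $\log q$. It gives
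$$\kappa(\log q)=O\Big(\frac{\lambda2^b}n\cdot\frac{2^a}a\Big)+O(2^{n/2})=O\Big(\frac{\lambda2^n}{n^2}\Big).$$
By \eqref{eq:budget} this is at most $m$ when $\beta$ is small enough. Hence $q\in\RBM_{n,m}$.
\end{proof}

\subsection{The maximum divergence}

\begin{theorem}\label{thm:rbm}
For every $\eps>0$ there are constants $c,C>0$ such that, for all large $n$,
\begin{align*}
D(\RBM_{n,m})&\ \ge\ \Lambda\Big(C\,\frac{mn^2}{2^n}\Big)&&\text{if }\ 1\le m\le(1-\eps)\frac{2^n}n,\\
D(\RBM_{n,m})&\ \le\ \Lambda\Big(c\,\frac{mn^2}{2^n}\Big)&&\text{if }\ m\ge2^{\eps n}.
\end{align*}
In particular, if $2^{\eps n}\le m\le2^n/n^2$, then
$$D(\RBM_{n,m})=\log\frac{2^n}{mn^2}+O_\eps(1).$$
In this range, the empirical distribution of $\lceil d\log d\rceil$ independent uniform states, where $d=nm+n+m$, attains the maximum up to $O_\eps(1)$ with probability tending to one.
\end{theorem}

\begin{proof}
If $1\le m\le(1-\eps)2^n/n$ and $n$ is large, then $3\le d\le(1-\eps/2)2^n$ and $d\log d\le3mn^2$. So the lower bound follows from Theorem \ref{thm:lower}.

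For any $m\ge2$, Corollary \ref{cor:rbmdense} lets us apply Lemma \ref{lem:reduce} with $\M_k=\RBM_{k,m}$ and $\mu=\beta m\log^2m\le m^3$. We obtain some $k\le\min\{n,5\log m\}$ with
\begin{equation}\label{eq:rbmupper}
D(\RBM_{n,m})\le D\big(\RBM_{k,m}^{(n)}\big)\le\Lambda\Big(\frac\beta4\cdot\frac{m\log^2m}{2^n}\Big).
\end{equation}
This gives the upper bound when $m\ge2^{\eps n}$. The remaining statements follow from \eqref{eq:Lambda} and Theorem \ref{thm:random}.
\end{proof}

The machine without hidden units is the independence model, whose maximum divergence is $(n-1)\log2$ \cite{AK06}. The next corollary treats errors from exponentially small up to almost this value.

\begin{cor}\label{cor:units}
Fix $\eps>0$. For all large $n$ and all $\delta$ with $2^{-n}\le\delta\le(1-\eps)\,n\log2$, the least $m$ such that $D(\RBM_{n,m})\le\delta$ is
$$\Theta_\eps\Big(\frac{2^n}{n^2}\,\log\frac1{1-e^{-\delta}}\Big).$$
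\end{cor}

\begin{proof}
By \eqref{eq:Lambda}, $2^{-(1-\eps)n}\le\Lambda(\delta)\le n$. Let $m\ge C'2^n\Lambda(\delta)/n^2$ with $C'\ge1$. Then $m\ge2^{\eps n/2}$ for large $n$. If $C'$ is large in terms of $\eps$, Theorem \ref{thm:rbm} gives $D(\RBM_{n,m})\le\Lambda(\Lambda(\delta))=\delta$.

Conversely, suppose that $D(\RBM_{n,m})\le\delta$. Then $m\ge1$. If $m>2^n/(2n)$, then $m\ge2^n\Lambda(\delta)/(2n^2)$. Otherwise Theorem \ref{thm:rbm} gives $\Lambda(Cmn^2/2^n)\le\delta$, that is, $Cmn^2/2^n\ge\Lambda(\delta)$.
\end{proof}

The same order of magnitude answers an exact question about the boundary of the model.

\begin{cor}
The least $m$ such that every nonempty subset of $\{0,1\}^n$ is the support of a point of $\RBM_{n,m}$ is $\Theta(2^n/n^2)$.
\end{cor}

\begin{proof}
Let $n$ be large, $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. Partition $\{0,1\}^b$ by Lemma \ref{lem:simplices} with $t=\lfloor a/8\rfloor$. For any nonempty $S$, the function $L\one_S$ shows at most $2^t$ patterns on each simplex. By Proposition \ref{prop:rbm} its cost is $O(2^n/n^2)$. Letting $L\to\infty$ gives the uniform distribution on $S$.

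Conversely, choose one point of the model for each support, and let $\gamma>0$ be smaller than all their nonzero coordinates. Either $d>N$, or Lemma \ref{lem:warren} with $T=\{\gamma\}$ gives $2^N-1\le(4eN)^d$. In both cases $d=\Omega(2^n/n)$.
\end{proof}

If the hidden units may ignore some visible bits, no lower bound on their number is needed. This gives the counterpart of \eqref{eq:rauh} for models with hidden variables. It shows that deeper architectures and higher order interactions save at most a constant factor in the number of parameters.

\begin{theorem}\label{thm:optimal}
For every $\eps>0$ there are constants $c,C>0$ such that the following holds for all large $n$ and all $3\le d\le(1-\eps)2^n$. The infimum of $D(\M)$ over all hidden toric models on $\{0,1\}^n$ with at most $d$ parameters lies between $\Lambda(Cd\log d/2^n)$ and $\Lambda(c\,d\log d/2^n)$. The upper bound is achieved by a model of the form $\RBM^{(n)}_{k,m}$.
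\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}, since zero rows may be added to $A$. For the upper bound put $m=\lfloor d/(9\log d)\rfloor$. If $m\ge2$, take $k\le5\log m$ as in \eqref{eq:rbmupper}. The model $\RBM^{(n)}_{k,m}$ has $km+k+m\le9m\log m\le d$ parameters, and $m\log^2m=\Omega(d\log d)$. If $m<2$, then $d$ is bounded. In that case the uniform distribution $\RBM^{(n)}_{0,0}$ will do, because its maximum divergence is $n\log2\le\Lambda(2^{-n})$.
\end{proof}

\section{Small machines and naive Bayes models}\label{sec:few}

When $m$ is small, it is better to spend one hidden unit on each of the most likely states. That one unit can raise the probability of a single state is well known \cite{LB08}.

\begin{lemma}\label{lem:spikes}
Let $1\le m<N=2^n$. The maximum divergences from $\RBM_{n,m}$ and from $\NB_{n,m+1}$ are at most $\log\frac Nm-\log\log\frac Nm$.
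\end{lemma}

\begin{proof}
Given $p$, let $T$ consist of $m$ most likely states and put $\alpha=p(T)$. The distribution
$$q=\frac1{2N}+\frac{p\,\one_T}{2\alpha}$$
is a mixture of the uniform distribution and $m$ point masses, so it lies in $\NB_{n,m+1}$. Moreover, $\log(2Nq)$ is a sum of at most $m$ functions $\gamma\one_{\{y\}}$ with $\gamma>0$. Each is the limit of $\sigma(\sigma^{-1}(\gamma)-L\dist(\cdot,y))$ as $L\to\infty$. So $q$ also lies in $\RBM_{n,m}$.

We have $p/q\le2\alpha$ on $T$. Outside $T$ we have $p\le\alpha/m$, so $p/q\le2\alpha N/m$. With $\rho=\log(N/m)$ this gives $D(p\parallel q)\le\log(2\alpha)+(1-\alpha)\rho$. The claim follows from $\log\alpha-\alpha\rho\le-\log\rho-1$.
\end{proof}

\begin{theorem}\label{thm:all}
For $n\ge4$ and $1\le m\le2^n/n^2$,
$$\log\frac{2^n}{mn\log(mn)}-O(1)\ \le\ D(\RBM_{n,m})\ \le\ \log\frac{2^n}{m(n+\log^2m)}+O(1).$$
\end{theorem}

\begin{proof}
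The lower bound follows from Theorem \ref{thm:random}, as $d\le3mn$. If $\log^2m\ge n$, the upper bound follows from \eqref{eq:rbmupper} and \eqref{eq:Lambda}, since $m\log^2m\le2^n$. Otherwise $\log(2^n/m)=\Omega(n)$, and it follows from Lemma \ref{lem:spikes}.
\end{proof}

\begin{example}
Take $n=784$ and $m=500$, so that $d=393284$. Inequality \eqref{eq:hilbert} with $M=\lceil d\log d\rceil$ and Lemma \ref{lem:spikes} give
$$526.7<D(\RBM_{784,500})<531.$$
The upper bound of \cite{MRA11} is about $536.5$.
\end{example}

For naive Bayes models the Hilbert function is much smaller than $(M+1)^d$, and the lower bound improves accordingly.

\begin{theorem}
Let $\eps>0$, $n\ge3$ and $2\le k\le2^{(1-\eps)n}$. Then
$$\log\frac{2^n}{kn\log n}-O(1)\ \le\ D(\NB_{n,k})\ \le\ \log\frac{2^n}{kn}+O_\eps(1).$$
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{lem:spikes} with $m=k-1$. For the lower bound put $r=\lceil n\log n\rceil$ and $M=kr$. A sum of $M$ columns is determined by the number $M_j$ of sample points in each hidden state $j$, together with the number of those that have $x_i=1$, for each $i$. The $M_j$ have mean $r$. Hence
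$$\nu(M)\le\sum_{M_1+\cdots+M_k=M}\ \prod_{j=1}^k(M_j+1)^n\le\binom{M+k}k(r+1)^{kn}\le e^k(r+1)^{k(n+1)} .$$
So $\log\nu(M)=O(M)$, and \eqref{eq:hilbert} gives the claim.
\end{proof}

The table compares the models when each has $d=\Theta(2^{\alpha n})$ parameters, for a fixed $0<\alpha<1$ on which the constants may depend. One hidden variable with many states gains little over \eqref{eq:rauh}. Many binary hidden variables gain $\log n$, and this is the most that any hidden toric model can gain.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
\textbf{model} & $D(\M)-\log(2^n/d)$\\
\hline
toric, no hidden variables \cite{Rauh13} & at least $-o(1)$\\
naive Bayes & between $-\log\log n-O(1)$ and $O(1)$\\
restricted Boltzmann machine & $-\log n+O(1)$\\
Boltzmann machine & $-\log n+O(1)$\\
any hidden toric model & at least $-\log n-O(1)$\\
\hline
\end{tabular}
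\end{center}

We have not closed the gap in Theorem \ref{thm:all} for $m=2^{o(n)}$. It is widest when $\log m$ is about $\sqrt n$, where it equals $\frac12\log n+O(1)$. The construction behind \eqref{eq:rbmupper} uses only $O(\log m)$ of the $n$ weights of each hidden unit, while the lower bound counts all of them.

\begin{question}
Is the upper bound in Theorem \ref{thm:all} sharp up to $O(\log\log n)$ for all $m$?
\end{question}

\end{document}
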